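\documentclass{amsart}

\usepackage[margin=3.6cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\an}{\mathrm{an}}
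\newcommand{\To}{\longrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\vol}{vol}

\title{Degenerate endomorphisms and small specialisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion for a marked point in an algebraic family of endomorphisms of $\PP^N$ to have canonical height bounded away from zero on a dense Zariski open set of parameters. It involves a single degeneration of the family and puts no condition on the other members. We deduce cases of the relative dynamical Manin--Mumford and Bogomolov conjectures of DeMarco and Mavraki for families which need not be split, fibred, polynomial, or related to abelian varieties. For instance, if a one-parameter family of endomorphisms of $\PP^2$ over $\Qbar$ degenerates to a H\'enon map, and the marked point tends to a non-periodic point of the affine plane, then it has small height for only finitely many parameters. We obtain a similar statement for subvarieties of any codimension at least two. We also show that, for every $k<N$, the predicted height bound holds for a positive proportion of $k$-dimensional linear systems of endomorphisms over $\QQ$ with a constant marked point.
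\end{abstract}

\maketitle

\section{Introduction}

An endomorphism $f$ of $\PP^N$ of degree $d\geq 2$, defined over $\Qbar$, has a canonical height \cite{CS93}:
\begin{equation}\label{eq: canonical height}
\hh_f(x)=\lim_{n\to\infty} d^{-n}\,h(f^n(x))\ ,
\end{equation}
where $h$ is the logarithmic Weil height. It vanishes exactly at the preperiodic points. Now let $f$ and $x$ depend algebraically on $k$ parameters. An equation $f^m(x)=f^n(x)$ imposes $N$ conditions on them. When $k<N$ one therefore expects, unless there is a geometric reason to the contrary, that the parameters for which $x$ is preperiodic are not Zariski dense, and even that the same holds for those where \eqref{eq: canonical height} is small enough.

DeMarco and Mavraki made this precise \cite[Conjectures 1.1 and 1.3, Remark 1.4]{DM24}. Their conjectures contain the dynamical Manin--Mumford conjecture and the relative Bogomolov conjecture for abelian schemes, and they are open even for $k=1$ and $N=2$. In this paper we prove them for a class of families which is defined by the behaviour at one degenerate member.

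\subsection{Framework}\label{sect: framework}
Our setting is as follows.

\vspace{0.1in}
$(\star)$ \quad : \quad $S$ is an integral quasi-projective variety of dimension $k\geq 1$ over a number field $K$, with function field $F$. We are given an endomorphism $f$ of $\PP^N_F$ of degree $d\geq 2$ and a point $a\in\PP^N(F)$, and we write $a_n=f^n(a)$.
\vspace{0.1in}

After shrinking $S$, these data specialise at each $s\in S(\ol{K})$ to an endomorphism $f_s$ of degree $d$ and a point $a(s)$. A family of subvarieties of $\PP^N$ fits into $(\star)$ by taking for $S$ its total space and for $a$ the projection to $\PP^N$. Fix an immersion of $S$ into a projective space and let $h(s)$ be the resulting Weil height.

\begin{definition}
The pair $(f,a)$ has a \emph{height gap} if there exist $\varepsilon>0$ and a dense open subset $S'\subset S$ such that
$$\hh_{f_s}(a(s))\ \geq\ \varepsilon\,\max\{1,h(s)\}\qquad\hbox{for all } s\in S'(\ol{K})\ .$$
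\end{definition}

If $S$ is a curve, a height gap implies that $a(s)$ is preperiodic for only finitely many $s$.

By a \emph{model} of $F$ we mean a normal integral scheme, projective and flat over $\ZZ$, with function field $F$. A \emph{divisorial place} of $F$ is the valuation $w:F^\times\twoheadrightarrow\ZZ$ attached to a prime divisor on some model. It is \emph{horizontal} or \emph{vertical} according as its residue field $\kappa$ has characteristic zero or not. We denote reduction at $w$ by a tilde. Write $f=[P_0:\cdots:P_N]$, where the coefficients of the forms $P_i$ are integral at $w$ and one of them is a unit. We say that $f$ \emph{degenerates} at $w$ if the proper closed subset
$$I=\{\wt{P}_0=\cdots=\wt{P}_N=0\}\ \subset\ \PP^N_\kappa$$
is not empty. The \emph{limit} of $f$ at $w$ is the morphism $\wt{f}:\PP^N_\kappa\backslash I\to\PP^N_\kappa$ given by the $\wt{P}_i$.

Let $\ol{H}$ denote the line bundle $\Or(1)$ on a projective space over $\ZZ$, with the Fubini--Study metric. A point $x\in\PP^N(\kappa)$ extends to a morphism on some integral projective $\ZZ$-scheme with function field $\kappa$. This scheme has dimension $k$, and we set
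$$\vol(x)=(x^*\ol{H})^k\ \geq\ 0\ .$$
This arithmetic intersection number does not depend on the chosen scheme. For example, if $k=1$ and $w$ is horizontal, then $\kappa$ is a number field and $\vol(x)=[\kappa:\QQ]\,h(x)+O(1)$. If $w$ is vertical of residue characteristic $p$, then $\vol(x)$ is $\log p$ times the top self-intersection number of $x^*\Or(1)$ over $\FF_p$.

\subsection{A criterion for a height gap}
Our main result is the following.

\begin{theorem}\label{thm: main}
Let $(f,a)$ be as in $(\star)$. Suppose that there is a divisorial place $w$ of $F$ such that
\begin{enumerate}[(i)]
\item $f$ degenerates at $w$;
\item the points $\wt{a}_n$, for $n\geq 0$, are Zariski dense in $\PP^N_\kappa$;
\item $\displaystyle\limsup_{n\to\infty}\, d^{-kn}\vol(\wt{a}_n)>0$.
\end{enumerate}
Then $(f,a)$ has a height gap.
\end{theorem}

When the orbit of $\wt{a}$ under $\wt{f}$ avoids $I$, we have $\wt{a}_n=\wt{f}^n(\wt{a})$. The hypotheses then depend only on the pair $(\wt{f},\wt{a})$, and the conclusion holds for \emph{every} family having this limit. For a horizontal place of a curve the theorem reads as follows.

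\begin{corollary}\label{cor: curves}
Let $S$ be a curve, and let $s_0$ be a point of its smooth projective model at which $f$ degenerates. Suppose that the points $a_n(s_0)$ are Zariski dense in $\PP^N$ and that $\limsup d^{-n}h(a_n(s_0))>0$. Then there is an $\varepsilon>0$ for which the set
$$\{s\in S(\ol{K})\ :\ \hh_{f_s}(a(s))<\varepsilon\max\{1,h(s)\}\}$$
is finite.
\end{corollary}

\subsection{Applications}
We say that the limit of $f$ is a polynomial map $g$ of $\Aff^N$ if $g$ has degree $d$ and the $\wt{P}_i$ are, up to a common scalar, the forms $x_0^d$ and $x_0^d\,g_i(x/x_0)$. A \emph{H\'enon map} is a composite of one or more automorphisms $(x,y)\mapsto(y,q(y)-cx)$ of $\Aff^2$, with $c\neq 0$ and $\deg q\geq 2$. In the next two theorems, $C$ is a smooth projective curve over $\Qbar$, $s_0$ is a point of $C$, and $f$ is an endomorphism of $\PP^N$ of degree $d\geq 2$ over $\Qbar(C)$.

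\begin{theorem}\label{thm: henon}
Let $N=2$ and suppose that the limit of $f$ at $s_0$ is a H\'enon map $g$. Let $a:C\to\PP^2$ be a morphism such that $a(s_0)$ lies in $\Aff^2$ and is not periodic for $g$. Then $(f,a)$ has a height gap.
\end{theorem}

\begin{example}
Let $G_0,G_1,G_2$ be any three ternary quadratic forms over $\Qbar$ with no common zero in $\PP^2$, and consider the pencil
$$f_s=[\,x_0^2+sG_0\ :\ x_0x_2+sG_1\ :\ x_2^2+x_0x_1+sG_2\,]\ .$$
Its limit at $s=0$ is $(x,y)\mapsto(y,y^2+x)$, under which $(1,1)$ has the unbounded orbit $(1,2),(2,5),(5,27),\ldots$. Hence $[1:1:1]$ is preperiodic for only finitely many endomorphisms in the pencil. Every quadratic endomorphism of $\PP^2$ over $\Qbar$ occurs in such a pencil, at $s=\infty$.
\end{example}

Versions for marked points in all dimensions are given in \S\ref{sect: automorphisms} and \S\ref{sect: fibred}. The conjectures of \cite{DM24} also apply to families of subvarieties over a curve, as soon as the codimension is at least two. The next theorem covers this whole range of codimensions. Set $o=[0:\cdots:0:1]$.

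\begin{theorem}\label{thm: subvarieties}
Let $N\geq 2$ and suppose that the limit of $f$ at $s_0$ is the map
$$(x_1,\ldots,x_N)\ \mapsto\ (x_1^d,\ldots,x_{N-1}^d,\,2x_N)\ .$$
Let $\mathcal{X}\subset C\times\PP^N$ be an irreducible closed subvariety of codimension at least two which dominates $C$. Suppose that its fibre at $s_0$ has an irreducible component $Y$ which does not contain $o$, which lies in none of the $N+1$ coordinate hyperplanes, and on which the functions $x_1,\ldots,x_{N-1}$ are multiplicatively independent. Then for some $\varepsilon>0$ the points $(s,x)\in\mathcal{X}(\Qbar)$ with $\hh_{f_s}(x)<\varepsilon$ are not Zariski dense in $\mathcal{X}$.
\end{theorem}

At a vertical place, the hypotheses of Theorem \ref{thm: main} can be imposed by congruences. Let $\mathcal{V}$ be the lattice of tuples $(P^{(0)},\ldots,P^{(k)})$, where each $P^{(i)}$ consists of $N+1$ forms of degree $d$ in $x_0,\ldots,x_N$ with integer coefficients. Outside a proper algebraic subset of $\mathcal{V}$, the forms $P^{(0)}+s_1P^{(1)}+\cdots+s_kP^{(k)}$ define an endomorphism $f$ over $\QQ(s_1,\ldots,s_k)$.

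\begin{theorem}\label{thm: proportion}
Let $d\geq 2$, $1\leq k<N$ and $a=[1:\cdots:1]$. For each prime $p>N$ there is a class in $\mathcal{V}/p\mathcal{V}$ such that $(f,a)$ has a height gap for every endomorphism $f$ defined by an element of this class. In particular this holds for a positive proportion of the elements of $\mathcal{V}$, ordered by the size of their coefficients.
\end{theorem}

\begin{remark}
We do not prove the conjectures of \cite{DM24} in general. The main restriction is (iii), which is a strong form of the height growth predicted by Kawaguchi and Silverman \cite{KS16} when the limit has dynamical degree $d$. In the applications above it follows from known results or from a direct computation. We do not know how to verify it for a general map whose forms have a single common zero. We also make no attempt to compute $\varepsilon$.
\end{remark}

\subsection{Earlier work}
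Questions of this kind go back to Masser and Zannier \cite{MZ10} and, in dynamics, to Baker and DeMarco \cite{BD11}. For preperiodic points, the conjecture is known for $N=1$ \cite{DeM16}, for abelian schemes \cite{GH23}, and, by the recent preprint \cite{DAO26}, for split maps of $(\PP^1)^N$ with non-exceptional factors (see also \cite{DM26}). Ghioca, Hsia and Tucker \cite{GHT15} and Noytaptim and Zhong \cite{NZ26} obtained results on unlikely intersections for certain families of polynomial endomorphisms of the plane. Gauthier, Taflin and Vigny \cite{GTV23} and Gauthier and Taflin \cite{GT26} work over whole moduli spaces of endomorphisms, and Gong and Yap \cite{GY26} treat fibred powers of the diagonal. To our knowledge, no earlier result gives a height gap for a prescribed marked point in a class of pencils passing through every endomorphism of $\PP^2$. Families all of whose members are H\'enon maps, as in \cite{HK18}, are a different matter, since they do not consist of endomorphisms of $\PP^2$.

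\subsection{Idea of the proof}
The function $s\mapsto\hh_{f_s}(a(s))$ is the height attached to a nef adelic line bundle $\ol{L}$ in the sense of Yuan and Zhang \cite{YZ}, and it suffices to show that $\ol{L}^{k+1}>0$. Suppose that this number vanishes. Intersection with $\ol{L}^k$ then defines a theory of heights over $F$ for which the grand orbit of $a$ consists of points of height zero, and these must equidistribute. Hypothesis (iii) says that the single place $w$ has positive mass in this theory. But at $w$ a general $a_n$ reduces outside $I$, whereas one of its preimages reduces into $I$. The two families of points are therefore distributed differently.

Several ingredients of this argument are due to others. Heights over $F$ defined by a nef bundle of self-intersection zero were introduced by Moriwaki \cite{Mor00}; they are an instance of the adelic curves of \cite{CM24} and of the globally valued fields of \cite{BDHS24}, from which we borrow our lattice of test functions. Proposition \ref{prop: variation} is the variational principle of Szpiro, Ullmo and Zhang \cite{SUZ97} and Yuan \cite{Yua08}, with perturbations by horizontal divisors as in \cite{CLT09}. Heights of divisors are used in a related way by Lin, Lu and Yap \cite{LLY26}. That bad reduction obstructs the existence of many small rational points is familiar over function fields \cite{Bak09, LY26}. Our contribution is to apply this principle to the heights defined by the marked point itself, after showing that the degenerate place has positive mass.

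\subsection{Contents}
Section \ref{sect: adelic} recalls what we need about adelic line bundles and reduces Theorem \ref{thm: main} to the positivity of an intersection number. In \S\ref{sect: place} we bound the mass of $w$ from below and construct preimages which reduce into $I$. Theorem \ref{thm: main} is proved in \S\ref{sect: proof}. The applications are treated in \S\ref{sect: examples}.

\section{Adelic line bundles and test functions}\label{sect: adelic}

\subsection{Reminders}\label{sect: reminders}
Let $X$ be an integral quasi-projective variety of dimension $r$ over $K$. Its Berkovich space $X^{\an}$ over $\ZZ$ is obtained by gluing the spaces of all multiplicative seminorms on the rings of its affine open subsets. An adelic line bundle on $X$ is a line bundle with a metric on $X^{\an}$ which is a limit, in the boundary topology of \cite{YZ}, of metrics induced by hermitian line bundles on projective models over $\ZZ$. We allow rational coefficients and write tensor products additively.

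We call an adelic line bundle \emph{nef} if it is a limit of nef hermitian line bundles (`strongly nef' in \cite{YZ}), and \emph{integrable} if it is a difference of two nef ones. A section is \emph{effective} if its norm is at most $1$ on $X^{\an}$. These notions are stable under pullback. An adelic line bundle $\ol{A}$ defines a height $h_{\ol{A}}$ on $X(\ol{K})$, which we normalise so as not to depend on $K$. It is non-negative at every point where some effective section of a positive multiple of $\ol{A}$ does not vanish.

There is a symmetric multilinear intersection product of $r+1$ integrable adelic line bundles \cite[Proposition 4.1.1]{YZ}. For nef bundles it is the limit of the intersection numbers of nef approximations, and it does not change when $X$ is replaced by a dense open subset. We use three properties.

\begin{enumerate}[(A)]
\item \emph{Positivity.} Let $\ol{A}_1,\ldots,\ol{A}_r$ be nef and let $\ol{B}$ be integrable. If $\ol{B}$ is nef, or if a positive multiple of it has a non-zero effective section, then $\ol{B}\cdot\ol{A}_1\cdots\ol{A}_r\geq 0$.

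\item \emph{Projection formulae.} Pullback by a dominant generically finite morphism multiplies intersection numbers by the degree. If $\ol{A}_0,\ldots,\ol{A}_r$ are integrable on $X$, and $\ol{B}$ is nef on $X\times\PP^N$ with underlying bundle $\Or(1)$, then
$$\ol{A}_0\cdots\ol{A}_r\cdot\ol{B}^N=\ol{A}_0\cdots\ol{A}_r\ ,$$
where the left-hand side is computed on $X\times\PP^N$.

\item \emph{Bigness.} If $\ol{A}$ and $\ol{B}$ are nef and $\ol{A}^{r+1}>(r+1)\,\ol{A}^r\cdot\ol{B}$, then a positive multiple of $\ol{A}-\ol{B}$ has a non-zero effective section.
\end{enumerate}

The first two are limits of the usual statements on projective models, for which see \cite{BGS94, Mor00}. The third is the arithmetic Siu inequality of \cite{Yua08}, in the form \cite[Theorem 5.2.2]{YZ}. As in (B), we often omit pullbacks from the notation.

\subsection{Test functions}\label{sect: test}
Let $E$ be the function field of $X$. A finite tuple $u=(u_i)$ of elements of $E^\times$ defines a function
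$$\ell(u)=\log\max_i|u_i|$$
on $U^{\an}$, for any dense open subset $U\subset X$ on which the $u_i$ are invertible.

\begin{definition}
Let $\D(E)$ be the $\QQ$-vector space spanned by the functions $\ell(u)$. Equalities and inequalities between its elements are understood to hold on $U^{\an}$ for $U$ small enough.
\end{definition}

The sum and the maximum of two functions $\ell(u)$, $\ell(u')$ are again of this form. Every element of $\D(E)$ is therefore a positive rational multiple of a difference $\ell(u)-\ell(u')$. The identity
$$\max(\alpha-\beta,\,\alpha'-\beta')=\max(\alpha+\beta',\,\alpha'+\beta)-\beta-\beta'$$
then shows that $\D(E)$ is closed under $\max$, and hence under $\min$.

For $\varphi\in\D(E)$, let $\Or(\varphi)$ be the trivial line bundle on $U$ with the metric $-\log\|1\|=\varphi$. The bundle $\Or(\ell(u))$ is nef, being the pullback by $u$ of $\Or(1)$ with the metric given by the maximum of the coordinates. Thus $\Or(\varphi)$ is always integrable. If $\varphi\geq 0$ then $1$ is an effective section.

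A divisorial place $w$ of $E$ gives the point $|\cdot|=e^{-w(\cdot)}$ of $U^{\an}$, and we write $\varphi(w)$ for the value of $\varphi$ there. On a model $\mathcal{X}$ where all the tuples defining $\varphi$ extend to morphisms, $\Or(\varphi)$ is induced by an arithmetic $\QQ$-divisor. Its Green function is $\varphi$, and its multiplicity along a prime divisor $Z$, with valuation $w_Z$, is $\varphi(w_Z)$. If $x:\mathcal{X}\to\PP^N_\ZZ$ is a morphism, we therefore have
\begin{equation}\label{eq: induction formula}
\Or(\varphi)\cdot(x^*\ol{H})^r=\sum_Z\varphi(w_Z)\,(x^*\ol{H}|_Z)^r+\int_{\mathcal{X}(\CC)}\varphi\; c_1(x^*\ol{H})^r\ .
\end{equation}
When $\varphi\geq 0$, every term on the right is non-negative.

\subsection{The bundle attached to a marked point}\label{sect: canonical}
Let $(f,a)$ be as in $(\star)$. Shrink $S$ so that $a$ is a morphism and $f$ is given by forms with regular coefficients and invertible resultant. By \cite[Theorem 6.1.1]{YZ} and its proof, the sequence $d^{-n}(f^n)^*\ol{H}$ converges to a nef adelic line bundle $\ol{H}_f$ on $S\times\PP^N$. It satisfies $f^*\ol{H}_f=d\,\ol{H}_f$, and its height function is the fibrewise canonical height. Set
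\begin{equation}\label{eq: L}
\ol{L}=a^*\ol{H}_f=\lim_{n\to\infty}d^{-n}\,a_n^*\ol{H}\ .
\end{equation}
This is a nef adelic line bundle on $S$, with $h_{\ol{L}}(s)=\hh_{f_s}(a(s))$.

\begin{lemma}\label{lem: big implies gap}
If $\ol{L}^{k+1}>0$, then $(f,a)$ has a height gap.
\end{lemma}

\begin{proof}
Let $\ol{A}$ be the sum of $\Or(\ell(1,2))$ and of the pullback of $\ol{H}$ by the chosen immersion of $S$. It is nef, and $h_{\ol{A}}\geq h+\log 2$. By (C), for a small rational $t>0$ a positive multiple of $\ol{L}-t\ol{A}$ has a non-zero effective section. Outside its zero locus we get $h_{\ol{L}}\geq t\,(h+\log 2)$.
\end{proof}

For a finite extension $F'$ of $F$, define a linear form
$$\Lambda_{F'}:\D(F')\To\RR\ ,\qquad\varphi\mapsto\Or(\varphi)\cdot\ol{L}^k\ ,$$
the product being computed on a variety over $S$ with function field $F'$. We write $\Lambda=\Lambda_F$. By (B), the restriction of $\Lambda_{F'}$ to $\D(F)$ is $[F':F]\,\Lambda$.

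\section{The degenerate place}\label{sect: place}

Fix a divisorial place $w$ of $F$, with valuation ring $R$ and residue field $\kappa$, and put
$$\delta=\limsup_{n\to\infty}\,d^{-kn}\vol(\wt{a}_n)\ .$$
Every place $w'$ above $w$ of a finite extension $F'$ is divisorial, as one sees by normalising a model in $F'$. We always scale $w'$ to have value group $\ZZ$.

\subsection{A lower bound for the mass}

\begin{lemma}\label{lem: mass}
Let $F'$ and $w'$ be as above. If $\varphi\in\D(F')$ is non-negative and $\varphi(w')\geq 1$, then $\Lambda_{F'}(\varphi)\geq\delta$.
\end{lemma}

\begin{proof}
Fix $n$. Choose a model of $F'$ on which $w'$ is attached to a prime divisor $Z$, and on which $a_n$ and the tuples defining $\varphi$ extend to morphisms. If $\kappa'$ is the residue field of $w'$, then
$$(a_n^*\ol{H}|_Z)^k=[\kappa':\kappa]\,\vol(\wt{a}_n)\ \geq\ \vol(\wt{a}_n)\ .$$
Keeping only the term of $Z$ in \eqref{eq: induction formula} gives $\Or(\varphi)\cdot(a_n^*\ol{H})^k\geq\vol(\wt{a}_n)$. After division by $d^{kn}$, the left-hand side tends to $\Lambda_{F'}(\varphi)$ by \eqref{eq: L}.
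\end{proof}

The next lemma provides a test function to which all the places other than $w$ contribute very little.

\begin{lemma}\label{lem: isolate}
The number $\delta$ is finite. For every $\eta>0$ there exists $\psi\in\D(F)$, with $\psi\geq 0$ and $\psi(w)=1$, such that for all $\varphi\in\D(F)$,
$$0\leq\varphi\leq\psi\quad\hbox{and}\quad\varphi(w)=0\qquad\Longrightarrow\qquad\Lambda(\varphi)<\eta\ .$$
\end{lemma}

\begin{proof}
Consider the set of $\psi\in\D(F)$ with $\psi\geq 0$ and $\psi(w)=1$. It contains $\ell(1,\varpi^{-1})$ for any uniformiser $\varpi$ of $R$. Let $m$ be the infimum of $\Lambda$ on this set. Lemma \ref{lem: mass} gives $0\leq\delta\leq m<\infty$. Choose $\psi$ in the set with $\Lambda(\psi)<m+\eta$. For $\varphi$ as in the statement, $\psi-\varphi$ also belongs to the set. Hence $\Lambda(\psi)-\Lambda(\varphi)\geq m$, and so $\Lambda(\varphi)<\eta$.
\end{proof}

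\subsection{Preimages which reduce into the base locus}
We need a classical refinement of B\'ezout's theorem. We include a proof because $\kappa$ may have any characteristic.

\begin{lemma}\label{lem: bezout}
Let $T\subset\PP^N_\kappa$ be the subscheme defined by $N$ forms $Q_1,\ldots,Q_N$ of degree $d$. Let $\Sigma$ be a set of isolated points of $T$. If $\Sigma$ is not the whole of $T$, then the total length of $T$ along $\Sigma$ is less than $d^N$.
\end{lemma}

\begin{proof}
We may assume that $\kappa$ is algebraically closed. Choose a closed point $z\in T\backslash\Sigma$ and linear forms $l_1,\ldots,l_N$ whose only common zero is $z$. Let $\mathcal{T}\subset\PP^N_{\kappa[[t]]}$ be defined by the forms $Q_i+t\,l_i^d$. In this pencil of systems of equations, finiteness of the zero locus is an open condition, and it holds at $t=\infty$. So the generic fibre of $\mathcal{T}$ is finite, of length $d^N$.

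At a point $x\in\Sigma$, the $N$ equations and $t$ form a system of parameters of a regular local ring, hence a regular sequence. The local ring of $\mathcal{T}$ at $x$ is therefore flat and quasi-finite over the complete ring $\kappa[[t]]$. It follows that it is finite and free, of rank the length of $T$ at $x$. Thus the part of the generic fibre which specialises into $\Sigma$ has the same length as $T$ along $\Sigma$. The constant point $z$ lies in the generic fibre and does not specialise into $\Sigma$.
\end{proof}

\begin{proposition}\label{prop: preimage}
Suppose that $f$ degenerates at $w$. There is a proper closed subset $W\subset\PP^N_\kappa$ with the following property. For each $y\in\PP^N(F)$ with $\wt{y}\notin W$, there exist an extension $F'/F$ of degree at most $d^N$, a place $w'$ of $F'$ above $w$, and a point $b\in\PP^N(F')$ such that $f(b)=y$ and the reduction of $b$ at $w'$ lies in $I$.
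\end{proposition}

\begin{proof}
The source and target of $\wt{f}:\PP^N_\kappa\backslash I\to\PP^N_\kappa$ have dimension $N$. Its fibres are therefore finite, possibly empty, outside a proper closed subset. Let $W$ be the union of this subset and of the hyperplane $x_0=0$.

If $\wt{y}\notin W$, we can write $y=[1:y_1:\cdots:y_N]$ with $y_i\in R$. Let $T\subset\PP^N_R$ be defined by the forms $P_i-y_iP_0$, for $1\leq i\leq N$. Its generic fibre is $f^{-1}(y)$, which is finite of length $d^N$. Its special fibre $T_\kappa$ is, as a set, the disjoint union of $I$ and of the finite set $\Sigma=\wt{f}^{-1}(\wt{y})$. Since $I$ is not empty, $T_\kappa$ has length less than $d^N$ along $\Sigma$, by Lemma \ref{lem: bezout}.

The schematic closure of $f^{-1}(y)$ in $T$ is finite and flat of rank $d^N$ over $R$. Its special fibre is a closed subscheme of $T_\kappa$ of length $d^N$, which cannot be supported on $\Sigma$, and so meets $I$. Hence there is a closed point $b$ of $f^{-1}(y)$ whose closure meets $I$. Let $F'$ be its residue field. The closure of $b$ is finite over $R$, and its normalisation is the spectrum of the integral closure of $R$ in $F'$. A maximal ideal of that ring lying over a point of $I$ gives $w'$.
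\end{proof}

\section{Proof of the criterion}\label{sect: proof}

Let $E=F(x_1,\ldots,x_N)$ be the function field of $S\times\PP^N$, whose dimension we denote by $r=k+N$. On this variety consider the nef adelic line bundle
$$\ol{M}=\ol{H}_f+\ol{L}\ .$$
If $V$ is an open subset of $S\times\PP^N$, we write $V_F\subset\PP^N_F$ for its generic fibre. If the functions defining $\varphi\in\D(E)$ are invertible on $V$, then every point $x\in V_F(F')$ gives a pullback $x^*\varphi\in\D(F')$.

\subsection{The variational principle}
The \emph{grand orbit} of $a$ is the set of points $x$ over finite extensions of $F$ such that $f^i(x)=a_j$ for some $i,j\geq 0$.

\begin{proposition}\label{prop: variation}
Suppose that $\ol{L}^{k+1}=0$. Let $\varphi\in\D(E)$ satisfy $\Or(\varphi)\cdot\ol{M}^r>0$. Then there is a dense open subset $V\subset S\times\PP^N$ such that
$$\Lambda_{F'}(x^*\varphi)\geq 0$$
for every finite extension $F'/F$ and every $x\in V_F(F')$ in the grand orbit of $a$.
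\end{proposition}

\begin{proof}
Start with an open set $V$ on which the functions defining $\varphi$ are invertible, and write $\Or(\varphi)=\ol{A}-\ol{B}$ with $\ol{A}$ and $\ol{B}$ nef. For $t>0$ rational,
$$(\ol{M}+t\ol{A})^{r+1}-(r+1)(\ol{M}+t\ol{A})^r\cdot t\ol{B}
=\ol{M}^{r+1}+(r+1)\,t\;\Or(\varphi)\cdot\ol{M}^r+O(t^2)\ .$$
Since $\ol{M}^{r+1}\geq 0$, we can fix $t$ so that this is positive. By (C), a positive multiple of $\ol{M}+t\,\Or(\varphi)$ has a non-zero effective section $\sigma$. Remove its zero locus from $V$.

Now let $x\in V_F(F')$ satisfy $f^i(x)=a_j$. Spread it out to an $S$-morphism $S'\to V$, where $S'$ has function field $F'$. The relation $f^*\ol{H}_f=d\,\ol{H}_f$ gives $x^*\ol{H}_f=d^{\,j-i}\,\ol{L}$ on $S'$. Therefore $x^*\sigma$ is a non-zero effective section of a positive multiple of
$$(1+d^{\,j-i})\,\ol{L}+t\,\Or(x^*\varphi)\ .$$
Intersecting with $\ol{L}^k$ and using (A) and (B), we find
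$$0\ \leq\ (1+d^{\,j-i})\,[F':F]\;\ol{L}^{k+1}+t\,\Lambda_{F'}(x^*\varphi)\ .$$
The first term vanishes by assumption.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}
By Lemma \ref{lem: big implies gap} and (A), it is enough to derive a contradiction from $\ol{L}^{k+1}=0$. By hypothesis (iii) and Lemma \ref{lem: isolate} we have $0<\delta<\infty$. Set $\eta=\delta/(2d^N)$ and let $\psi$ be given by that lemma. Note that $\Lambda(\psi)\geq\delta>0$ by Lemma \ref{lem: mass}.

\subsubsection{The test function}
With the forms $P_i$ normalised at $w$ as in \S\ref{sect: framework}, define
$$\lambda=\max\Big(0,\ d\log\max_i|x_i|-\log\max_i|P_i(x)|\Big)\ .$$
This is homogeneous of degree zero in $x_0,\ldots,x_N$, and setting $x_0=1$ shows that $\lambda\in\D(E)$. Put
$$\chi=\min(\lambda,\psi)\ ,\qquad\hbox{so that}\quad 0\leq\chi\leq\psi\ .$$
Let $x\in\PP^N(F')$ be a point where the $x_i$ and the $P_i(x)$ do not vanish, and let $w'$ be a place of $F'$ above $w$. In homogeneous coordinates for $x$ which are integral and primitive at $w'$, we have $(x^*\lambda)(w')=\min_i w'(P_i(x))$. Moreover $\psi(w')$ is the ramification index of $w'$ over $w$, which is at least $1$. Hence
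\begin{equation}\label{eq: dichotomy}
(x^*\chi)(w')=0\quad\hbox{if }\ \wt{x}\notin I\ ,\qquad\qquad
(x^*\chi)(w')\geq 1\quad\hbox{if }\ \wt{x}\in I\ ,
\end{equation}
where $\wt{x}$ is the reduction at $w'$.

Since $\psi\geq 0$, all the terms in the binomial expansion of $\Or(\psi)\cdot\ol{M}^r$ are non-negative by (A). Keeping one of them and applying (B) gives
$$\Or(\psi)\cdot\ol{M}^r\ \geq\ \Or(\psi)\cdot\ol{L}^k\cdot\ol{H}_f^N=\Lambda(\psi)>0\ .$$
So the affine function $\theta\mapsto\Or(\chi-\theta\psi)\cdot\ol{M}^r$ is not constant. We can thus choose a rational number $\theta$ at which it does not vanish, and such that
\begin{equation}\label{eq: theta}
\eta\ <\ \theta\,\Lambda(\psi)\ <\ \delta/d^N\ .
\end{equation}
Set $\varphi=\chi-\theta\psi$. Proposition \ref{prop: variation} applies either to $\varphi$ or to $-\varphi$. It provides a dense open set $V$ such that the numbers $\Lambda_{F'}(x^*\varphi)$, for $x\in V_F(F')$ in the grand orbit of $a$, are either all non-negative or all non-positive. We may assume that the $x_i$ and the $P_i$ do not vanish on $V$. We shall now exhibit one negative value and one positive value.

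\subsubsection{Two points of the grand orbit}
Let $Z=\PP^N_F\backslash V_F$. As $f$ is finite, $Z\cup f(Z)$ is a proper closed subset of $\PP^N_F$. Choose a form $G$ which vanishes on it, has coefficients in $R$, and has non-zero reduction. Let $W$ be as in Proposition \ref{prop: preimage}, which applies by hypothesis (i). By hypothesis (ii) there is an $n$ such that
$$\wt{a}_n\ \notin\ I\,\cup\,W\,\cup\,\{\wt{G}=0\}\ .$$
Then $G(a_n)\neq 0$, so $a_n$ and all its preimages under $f$ lie in $V_F$.

Consider first $a_n$. We have $0\leq a_n^*\chi\leq\psi$, and $(a_n^*\chi)(w)=0$ by \eqref{eq: dichotomy}. Lemma \ref{lem: isolate} and \eqref{eq: theta} give
$$\Lambda(a_n^*\varphi)=\Lambda(a_n^*\chi)-\theta\,\Lambda(\psi)\ <\ \eta-\theta\,\Lambda(\psi)\ <\ 0\ .$$

Next let $F'$, $w'$ and $b$ be given by Proposition \ref{prop: preimage} for $y=a_n$. We have $b^*\chi\geq 0$, and $(b^*\chi)(w')\geq 1$ by \eqref{eq: dichotomy}. Lemma \ref{lem: mass} and \eqref{eq: theta} give
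$$\Lambda_{F'}(b^*\varphi)=\Lambda_{F'}(b^*\chi)-\theta\,[F':F]\,\Lambda(\psi)\ \geq\ \delta-d^N\,\theta\,\Lambda(\psi)\ >\ 0\ .$$
Both $a_n$ and $b$ belong to the grand orbit of $a$, so this contradicts the choice of $V$. \qed

\section{Applications and examples}\label{sect: examples}

Whenever the data are given over $\Qbar$, we choose a number field $K$ over which they are all defined.

\subsection{Polynomial automorphisms}\label{sect: automorphisms}
A polynomial automorphism $g$ of $\Aff^N$ of degree $d\geq 2$ is called \emph{regular} if the indeterminacy loci of $g$ and $g^{-1}$ in $\PP^N$ are disjoint. H\'enon maps are regular. Let $e\geq 2$ be the degree of $g^{-1}$. If $g$ is defined over $\Qbar$, there is a constant $c\geq 0$ such that
\begin{equation}\label{eq: kawaguchi}
\frac{h(g(x))}{d}+\frac{h(g^{-1}(x))}{e}\ \geq\ \Big(1+\frac{1}{de}\Big)h(x)-c
\qquad\hbox{for all }x\in\Aff^N(\Qbar)\ .
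\end{equation}
This is due to Kawaguchi for $N=2$ \cite{Kaw06}, and to Kawaguchi and Lee in general \cite{Kaw13, Lee13}.

\begin{proposition}\label{prop: regular}
Let $S$ be a curve, and suppose that the limit of $f$ at $s_0$ is a regular polynomial automorphism $g$ of $\Aff^N$. If $a(s_0)$ lies in $\Aff^N$ and its forward orbit under $g$ is Zariski dense, then $(f,a)$ has a height gap.
\end{proposition}

\begin{proof}
An endomorphism of $\PP^N$ of degree $d\geq 2$ is not birational, so $f$ degenerates at $s_0$. Since $I$ lies in the hyperplane at infinity, we have $a_n(s_0)=g^n(a(s_0))$, and these points are dense. It remains to check the growth condition of Corollary \ref{cor: curves}, which is a standard consequence of \eqref{eq: kawaguchi}. Set
$$u_n=h(a_n(s_0))-\frac{c}{(1-1/d)(1-1/e)}\qquad\hbox{and}\qquad v_n=u_n-\frac{u_{n-1}}{e}\ .$$
Then \eqref{eq: kawaguchi} says that $v_{n+1}\geq d\,v_n$ for $n\geq 1$. By Northcott's theorem $u_n$ is not bounded above, so some $v_n$ is positive. Hence $\liminf d^{-n}v_n>0$. As the $u_n$ are bounded below, $\liminf d^{-n}u_n>0$ as well.
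\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: henon}]
The forward orbit of $a(s_0)$ is infinite. If it were not Zariski dense, the one-dimensional components of its closure would be permuted by $g$. But no iterate of a H\'enon map preserves an algebraic curve in $\Aff^2$ \cite[Proposition 4.2]{BS91}. So Proposition \ref{prop: regular} applies.
\end{proof}

\subsection{Limits which permute the lines through a point}\label{sect: fibred}
For the remaining applications we check hypothesis (iii) after a linear projection.

\begin{lemma}\label{lem: projection}
Let $x=[x_0:\cdots:x_N]\in\PP^N(\kappa)$ with $x_0\neq 0$, and let $x'=[x_0:\cdots:x_j]$ for some $j\leq N$. Then $\vol(x)\geq\vol(x')$.
\end{lemma}

\begin{proof}
Work on a scheme where both points extend to morphisms, and set $\ol{A}=x^*\ol{H}$ and $\ol{B}=x'^*\ol{H}$. The underlying bundles are the subsheaves of $\kappa$ generated by $x_0,\ldots,x_N$ and by $x_0,\ldots,x_j$. The inclusion of the second in the first is a non-zero section of $\ol{A}-\ol{B}$ of norm at most $1$. Since $\ol{A}$ and $\ol{B}$ are nef,
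\[\ol{A}^k-\ol{B}^k=\sum_{i=0}^{k-1}(\ol{A}-\ol{B})\cdot\ol{A}^i\cdot\ol{B}^{k-1-i}\ \geq\ 0\ .\qedhere\]
\end{proof}

Let $N\geq 2$, and let $\pi:\PP^N\backslash\{o\}\to\PP^{N-1}$ forget the last coordinate. Suppose that the limit of $f$ at $s_0$ is given by forms
\begin{equation}\label{eq: fibred limit}
G_0,\ \ldots,\ G_{N-1},\ Q\ ,
\end{equation}
where the $G_i$ only involve $x_0,\ldots,x_{N-1}$ and define an endomorphism $g$ of $\PP^{N-1}$, and where $Q(o)=0$. Then $I=\{o\}$ and $\pi\circ\wt{f}=g\circ\pi$. In particular $\wt{f}$ maps $\PP^N\backslash\{o\}$ to itself.

\begin{proposition}
Let $S$ be a curve, and suppose that the limit of $f$ at $s_0$ has the form \eqref{eq: fibred limit}. If $a(s_0)\neq o$ and its forward orbit under $\wt{f}$ is Zariski dense, then $(f,a)$ has a height gap.
\end{proposition}

\begin{proof}
The point $z=\pi(a(s_0))$ is not preperiodic for $g$, so $\hh_g(z)>0$. Moreover
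$$h(a_n(s_0))\ \geq\ h(g^n(z))=d^n\,\hh_g(z)+O(1)\ .$$
Now apply Corollary \ref{cor: curves}.
\end{proof}

To treat subvarieties we use two theorems on algebraic tori. By Laurent \cite{Lau84}, in characteristic zero the Zariski closure of a subset of a finitely generated subgroup of $\GG_m^N$ is a finite union of translates of subtori. By Zhang \cite[Theorems 5.2 and 6.2]{Zha95a}, the closure in $\PP^{N-1}$ of an irreducible subvariety of $\GG_m^{N-1}$ over $\Qbar$ has positive canonical height for the power map, unless that subvariety is a translate of a subtorus by a torsion point.

\begin{proof}[Proof of Theorem \ref{thm: subvarieties}]
Take for $S$ a dense open subset of $\mathcal{X}$, and for $a$ the projection to $\PP^N$. Then $k\leq N-1$ and $\dim Y=k-1$. Let $w$ be the horizontal place given by a prime divisor above $Y$ on the normalisation of $\mathcal{X}$. Its residue field $\kappa$ is a finite extension of $K(Y)$. The limit of $f$ at $w$ has the form \eqref{eq: fibred limit}, with $g$ the $d$-th power map and $Q=2x_0^{d-1}x_N$. This gives (i).

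Write $\wt{a}=(\xi_1,\ldots,\xi_N)\in(\kappa^\times)^N$, so that
$$\wt{a}_n=\big(\xi_1^{d^n},\ldots,\xi_{N-1}^{d^n},\,2^n\xi_N\big)\ .$$
Suppose that these points are not Zariski dense. By Laurent's theorem, some non-trivial character $(\alpha,\beta)\in\ZZ^{N-1}\times\ZZ$ takes the same value on infinitely many of them. Put $\zeta=\prod_{i<N}\xi_i^{\alpha_i}$. For some $m$ and infinitely many $n>m$ we then have
$$\zeta^{\,d^n-d^m}=2^{\,\beta(m-n)}\ .$$
In $\kappa^\times\otimes\QQ$, the class of $\zeta$ is thus $\beta(m-n)/(d^n-d^m)$ times the class of $2$, which is non-zero. This coefficient is independent of $n$ and tends to zero, so $\beta=0$ and $\zeta$ is a root of unity. Multiplicative independence forces $\alpha=0$, a contradiction. This gives (ii).

Since $o\notin Y$, the map $\pi$ is finite on $Y$, and $Z=\pi(Y)$ has dimension $k-1<N-1$. It meets $\GG_m^{N-1}$, and this intersection lies in no proper algebraic subgroup, so it is not a torsion translate of a subtorus. By Zhang's theorem $(\ol{H}_g|_Z)^k>0$, where $\ol{H}_g=\lim d^{-n}(g^n)^*\ol{H}$ is the canonical bundle of \cite{Zha95b}. Lemma \ref{lem: projection} now gives
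$$d^{-kn}\vol(\wt{a}_n)\ \geq\ d^{-kn}\vol\big(g^n(\pi(\wt{a}))\big)\ \To\ [\kappa:K(Z)]\,(\ol{H}_g|_Z)^k\ >\ 0\ .$$
This is (iii), and Theorem \ref{thm: main} applies.
\end{proof}

\subsection{Linear systems satisfying a congruence}

\begin{proof}[Proof of Theorem \ref{thm: proportion}]
Let $w$ be the place of $F=\QQ(s_1,\ldots,s_k)$ attached to the fibre of $\PP^k_\ZZ$ at $p$, so that $\kappa=\FF_p(s_1,\ldots,s_k)$. For $k<j\leq N$ set $l_j=s_1+j$. As $p>N$, these are distinct monic irreducible polynomials over $\FF_p$. The forms
$$\big(\,x_0^d,\ \ s_1x_1^d,\ \ldots,\ s_kx_k^d,\ \ l_{k+1}\,x_0^{d-1}x_{k+1},\ \ldots,\ l_N\,x_0^{d-1}x_N\,\big)$$
have degree at most one in $s$, and so define a class in $\mathcal{V}/p\mathcal{V}$. Let $f$ be an endomorphism defined by an element of this class. Since $k<N$, all the forms above vanish at $o$, which gives (i). The reduced orbit stays in $\Aff^N$, and
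$$\wt{a}_n=\big(s_1^{m_n},\ldots,s_k^{m_n},\ l_{k+1}^{\,n},\ldots,l_N^{\,n}\big)\ ,\qquad\hbox{where}\quad m_n=\frac{d^n-1}{d-1}\ .$$
The map $[1:s_1^{m_n}:\cdots:s_k^{m_n}]$ from $\PP^k$ to itself has degree $m_n^k$. By Lemma \ref{lem: projection} we get $\vol(\wt{a}_n)\geq m_n^k\log p$, which gives (iii).

For (ii), consider a polynomial vanishing at all the $\wt{a}_n$. We may assume that its coefficients $c_{\alpha\beta}$ lie in $\FF_p[s_1,\ldots,s_k]$, where $\alpha$ and $\beta$ denote the exponents of the first $k$ and of the last $N-k$ variables. Then
$$\sum_\alpha s^{\,m_n\alpha}\,B_{\alpha,n}=0\ ,\qquad\hbox{where}\quad B_{\alpha,n}=\sum_\beta c_{\alpha\beta}\,(l^\beta)^n\ .$$
The polynomials $B_{\alpha,n}$ have degree $O(n)$, which is less than $m_n$ for large $n$. The terms belonging to different $\alpha$ then have no monomial in common, so $B_{\alpha,n}=0$ for all $\alpha$ and all large $n$. The elements $l^\beta$ of $\kappa^\times$ are pairwise distinct, and a Vandermonde determinant shows that every $c_{\alpha\beta}$ vanishes.

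Thus Theorem \ref{thm: main} applies. The last assertion holds because a class modulo $p$ has positive density in $\mathcal{V}$, whereas a proper algebraic subset has density zero.
\end{proof}

\subsection{Further remarks}
Having a height gap is unaffected by a finite extension of $F$, by conjugating the pair $(f,a)$, or by replacing $f$ with an iterate. The hypotheses of Theorem \ref{thm: main} may therefore be checked after any of these operations.

Neither (i) nor (iii) can simply be omitted from the theorem. Indeed, in a non-isotrivial one-parameter family of maps of $\PP^1$, every marked point is preperiodic for infinitely many parameters \cite{DeM16}. The family $z^2+s$, with $a=0$, satisfies (ii) and (iii) at $s=1$. The family $z^2+s/z$, with $a=2$, satisfies (i) and (ii) at $s=0$; there $d=3$, whereas the heights of the points $a_n(0)$ only grow like $2^n$.

\end{document}
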